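\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}
\usepackage[margin=30mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bj}{\bm{j}}
\newcommand{\bM}{\bm{M}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{assump}{Assumption}[section]
\numberwithin{equation}{section}

\title{Global weak solutions to a phase field model for two-phase flow with soluble surfactants and non-matched densities}
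\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the existence of global weak solutions to the phase field model of Garcke, Lam and Stinner for two-phase flow with a surfactant that dissolves in both fluids and adsorbs instantaneously. In this model the surfactant modulates the whole Ginzburg--Landau energy. The squared gradient of the phase field therefore appears both under the time derivative and in the diffusion coefficient of the surfactant equation. Earlier existence results remove the coupling to the gradient or add higher order terms. Our result holds in two and three spatial dimensions, for large data of finite energy and any density ratio. It covers the double obstacle potential, positive and degenerate mobilities, and a general class of adsorption isotherms along which the surface tension stays positive.
\end{abstract}

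\section{Introduction}\label{sec:intro}
Surfactants are molecules that accumulate at the interface between two fluids and lower its tension. An uneven distribution creates Marangoni forces, and the resulting flow in turn redistributes the surfactant. The classical description is a free boundary problem with a diffusion equation on the moving interface, see \cite{BPS} for its local well-posedness. Phase field models replace the interface by a thin layer and remain meaningful when droplets merge or break up.

Garcke, Lam and Stinner \cite{GLS} derived a family of such models from balance laws and a dissipation inequality, extending the model of Abels, Garcke and Gr\"un \cite{AGG}. Their models use the Ginzburg--Landau energy density
\[
\delta = \tfrac12 |\nabla \phi|^2 + W(\phi)
\]
as a diffuse surface measure that carries the adsorbed surfactant. They were linked to the free boundary problem by matched asymptotic expansions, and were extended to several phases in \cite{DLS}. A related numerical method is due to Teigen et al.~\cite{Teigen}.

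We study the version in which the surfactant dissolves in both fluids and adsorption is instantaneous (Model C of \cite{GLS}). With Fickian fluxes, an obstacle potential and all scaling constants set to one, it reads
\begin{subequations}\label{model}
\begin{align}
\div \bu & = 0, \\
\pd_t(\rho \bu) + \div \big( (\rho \bu + \bm{J}) \otimes \bu \big) + \nabla p & = \div \big( 2 \eta(\phi) \D \bu - \sigma(c) \nabla \phi \otimes \nabla \phi \big), \label{model:u} \\
\pd_t \phi + \bu \cdot \nabla \phi & = \div (m(\phi) \nabla \mu), \label{model:phi} \\
\mu + \div (\sigma(c) \nabla \phi) & = \sigma(c) W'(\phi) - \xi'(\phi) \lambda(c) + \beta, \quad \beta \in \pd I(\phi), \label{model:mu} \\
\pd_t N + \bu \cdot \nabla N & = \div \big( \kappa(\phi,c) \nabla c + \kappa_\Gamma \, \delta \, \nabla \Gamma(c) \big), \label{model:c} \\
N & = c + \xi(\phi) \ell(c) + \delta \, \Gamma(c). \label{model:N}
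\end{align}
\end{subequations}
Here $\bu$ is the volume averaged velocity, $\D \bu$ its symmetric gradient, $p$ the pressure, $\phi$ the phase field and $\mu$ its chemical potential. The symbol $\pd I$ denotes the subdifferential of the indicator function of $[-1,1]$. The density and the relative mass flux are
\[
\rho = \rho(\phi) = \rho' \phi + \tfrac{\ov\rho_1 + \ov\rho_2}{2}, \qquad \bm{J} = - \rho' m(\phi) \nabla \mu, \qquad \rho' := \tfrac{\ov\rho_1 - \ov\rho_2}{2}.
\]
The surfactant has concentration $c$ in fluid 1, $c + \ell(c)$ in fluid 2 and $\Gamma(c)$ on the interface. The function $\xi(\phi)$ is a smoothed indicator of fluid 2, so $N$ is the total surfactant density. Finally, $\sigma$ is the surface tension, $\lambda$ is the difference of the osmotic pressures, and $\kappa$ and $\kappa_\Gamma$ are the bulk and surface diffusivities. We work in a bounded domain $\Omega$ with outer normal $\bm\nu$ and impose
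\begin{equation}\label{bc}
\bu = \bm{0}, \qquad \pd_{\bm\nu} \phi = \pd_{\bm\nu} \mu = \pd_{\bm\nu} c = 0 \qquad \text{on } \pd \Omega.
\end{equation}

Without surfactant, global weak solutions were constructed by Abels, Depner and Garcke for positive \cite{ADG} and degenerate \cite{ADG2} mobilities. With surfactant, the closest result is due to Abels, Garcke and Weber \cite{AGW}. They treat a variant of \eqref{model} in which the surfactant is coupled to $W(\phi)$ only. In that variant the gradient coefficient is constant, and $\nabla \phi$ enters neither $N$ nor the diffusion coefficient. Another class of models describes the surfactant by a second Cahn--Hilliard equation. Within this class, Di Primio, Grasselli and Wu \cite{DGW} keep a coupling to $|\nabla \phi|^2$ but include higher order terms in the energy. The recent works \cite{OGW,GOW} on non-matched densities use a coupling without gradients. To our knowledge, global existence for \eqref{model} itself has been open since \cite{GLS}.

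Our aim is to prove it, for positive mobilities in Theorem \ref{thm:main} and for degenerate mobilities in Theorem \ref{thm:deg}. There are three obstacles.
\begin{itemize}
\item The coefficient $\sigma(c)$ in \eqref{model:mu} is not known to be continuous, so elliptic theory gives no second derivatives of $\phi$.
\item Equation \eqref{model:c} contains $\pd_t |\nabla \phi|^2$, which the energy does not control. In particular, no maximum principle for $c$ is available.
\item A positive surface tension forces the free energy to grow only linearly in $c$, see Remark \ref{rem:cmc}. The energy therefore bounds $c$ only in $L^1$.
\end{itemize}

Our starting point is the construction of Chan, Hao, Lam and Stinner \cite{CHLS} for mixtures of micropolar fluids. There the approximate density is allowed to violate its balance law by a residual $R$, and a term $\frac12 R \bu$ in the momentum equation restores the energy inequality. An additional field can then be coupled to the flow in an implicit time discretisation, and the obstacle potential is expressed by a variational inequality. The correction term goes back to \cite{AB,AGW,GGW}. In these works $R$ arises from extending $\rho$ beyond $[-1,1]$. We use the same correction to absorb a Galerkin error. This lets us keep $\phi$ in a finite dimensional convex set, so that $\delta$ is smooth, while \eqref{model:c} is not discretised in space and can be tested with nonlinear functions.

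Two estimates then remove the obstacles. First, surface diffusion dissipates $\int_\Omega \delta |\nabla \sigma(c)|^2$. This is precisely the quantity needed to bound $\Delta \phi$ in $L^2$. Second, we regard \eqref{model:c} as an equation for $N$ rather than $c$, and test it with a bounded function of $N$ in the manner of Boccardo and Gallou\"et \cite{BG}. No time derivative of $\delta$ appears, and the error terms are controlled by the first estimate because $\delta\, \Gamma(c) \leq N$. We do not address uniqueness, nor the variants in \cite{GLS} with dynamic adsorption or with solubility in only one fluid.

Section \ref{sec:model} describes the thermodynamic structure of \eqref{model}. Section \ref{sec:exist} contains the existence proof for positive mobilities, and Section \ref{sec:deg} treats degenerate mobilities.

\section{The model and its energy}\label{sec:model}

\paragraph{Notation and convention.}
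We write $(\nabla \bv)_{ij} = \pd_i v_j$, $(\bm a \otimes \bm b)_{ij} = a_i b_j$ and $(\div \bm{T})_j = \sum_i \pd_i T_{ij}$. The material derivative is $\pd_t^\bullet = \pd_t + \bu \cdot \nabla$. The calculations in this section are formal.

\subsection{Equation of state}
Instantaneous adsorption means that the surfactant has the same chemical potential $q$ in both fluids and on the interface. We write it in terms of an activity $a$, and describe adsorption by an isotherm $g$:
\begin{equation}\label{eos}
q(c) = \log a(c), \qquad \Gamma(c) = g(a(c)).
\end{equation}
The surface tension $\sigma$ and the osmotic pressures $\pi$ and $\pi + \lambda$ of the two fluids are determined by the Gibbs relations
\begin{equation}\label{gibbs}
\sigma' = - \Gamma q', \quad \pi' = c \, q', \quad \lambda' = \ell q', \qquad \sigma(0) = \sigma_0, \quad \pi(0) = \lambda(0) = 0.
\end{equation}
For $c \geq 0$, $\phi \in [-1,1]$ and $\delta \geq 0$ we define
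\begin{equation}\label{defs}
\begin{aligned}
\cN(c,\phi,\delta) & = c + \xi(\phi) \ell(c) + \delta \Gamma(c), & A(c,\phi,\delta) & = \kappa(\phi,c) + \kappa_\Gamma \delta \Gamma'(c), \\
\omega(c,\phi,\delta) & = \sigma(c) \delta - \pi(c) - \xi(\phi) \lambda(c), & f(c,\phi) & = \sigma(c) W'(\phi) - \xi'(\phi) \lambda(c).
\end{aligned}
\end{equation}
Thus $N = \cN(c,\phi,\delta)$, and the diffusive flux in \eqref{model:c} is $-A \nabla c$. The function $\omega$ is the grand potential, and the free energy density is
\[
e = q(c) \, \cN + \omega.
\]
The relations \eqref{gibbs} give
\begin{equation}\label{omega:c}
\pd_c \omega = - q'(c) \, \cN.
\end{equation}

\begin{remark}\label{rem:GLS}
Suppose $a' > 0$, and put $c_1 = c$, $c_2 = c + \ell(c)$, $\xi_1 = 1 - \xi$ and $\xi_2 = \xi$. Then $e = \delta \gamma(\Gamma) + \xi_1 G_1(c_1) + \xi_2 G_2(c_2)$, where $\gamma$ and $G_i$ are strictly convex, $\gamma'(\Gamma) = G_i'(c_i) = q$ and $\sigma = \gamma - \Gamma \gamma'$. This is the form used in \cite{GLS}. Fick's law with diffusivities $\kappa_i$ in the two fluids corresponds to $\kappa = \xi_1 \kappa_1 + \xi_2 \kappa_2 (1 + \ell')$. The isotropic part of the capillary stress has been absorbed into $p$.
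\end{remark}

\begin{remark}\label{rem:cmc}
By \eqref{gibbs}, $\sigma(c) = \sigma_0 - \int_0^{a(c)} g(r) r^{-1} \, dr$. Since $g$ is increasing, $\sigma$ can stay positive only if $a$ is bounded. Physically, this is the saturation of the surface tension at the critical micelle concentration. The sign of $\sigma$ also has a mathematical role. If $e$ is viewed as a function of $(N, \phi, \nabla \phi)$, its Hessian in $\nabla \phi$ has the eigenvalue $\sigma$ in the directions orthogonal to $\nabla \phi$. Hence \eqref{model:phi}--\eqref{model:mu} loses parabolicity where $\sigma < 0$.
\end{remark}

\subsection{Energy dissipation}
By \eqref{omega:c},
\[
\pd_t^\bullet e = q \, \pd_t^\bullet N + f \, \pd_t^\bullet \phi + \sigma \nabla \phi \cdot \nabla \pd_t^\bullet \phi - \sigma \nabla \phi \otimes \nabla \phi : \nabla \bu.
\]
For a mass flux $\bM$ tangential to $\pd \Omega$, put $R := \pd_t \rho + \div \bM$. Then
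\begin{equation}\label{kinetic}
\int_\Omega \big( \pd_t (\rho \bu) + \div (\bM \otimes \bu) - \tfrac12 R \bu \big) \cdot \bu \, dx = \frac{d}{dt} \int_\Omega \frac{\rho}{2} |\bu|^2 \, dx.
\end{equation}
For $\bM = \rho \bu + \bm J$, equation \eqref{model:phi} gives $R = 0$. We conclude that $\frac{d}{dt} E + \cD = 0$, where
\begin{equation}\label{ED}
E = \int_\Omega \frac{\rho}{2} |\bu|^2 + e \, dx, \qquad \cD = \int_\Omega 2 \eta |\D \bu|^2 + m |\nabla \mu|^2 + A q'(c) |\nabla c|^2 \, dx.
\end{equation}
The last integrand is understood to be zero on $\{c = 0\}$. Since $\beta \nabla \phi = \bm 0$, equations \eqref{model:mu} and \eqref{omega:c} also give a second form of the capillary force:
\begin{equation}\label{force}
\mu \nabla \phi - N q'(c) \nabla c = \nabla \omega - \div (\sigma(c) \nabla \phi \otimes \nabla \phi).
\end{equation}

\section{Existence of weak solutions}\label{sec:exist}

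\subsection{Preliminaries}
Let $Q = \Omega \times (0,T)$. We write $(\cdot,\cdot)$ and $(\cdot,\cdot)_Q$ for the integral of a product over $\Omega$ and $Q$. The norms of $L^2(\Omega)$, $L^p(\Omega)$ and $L^p(Q)$ are $\|\cdot\|$, $\|\cdot\|_p$ and $\|\cdot\|_{p,Q}$. The mean value of $\psi$ is $\ov\psi$.

Let $\mathcal V$ be the space of smooth solenoidal vector fields with compact support in $\Omega$, and let $\HH$ and $\VV$ be its closures in $L^2$ and $H^1$. We set
\[
H^2_\nu = \{ \psi \in H^2(\Omega) : \pd_{\bm\nu} \psi = 0 \}, \qquad \cK = \{ \psi \in H^1(\Omega) : |\psi| \leq 1 \},
\]
and recall that $\|\psi\|_{H^2} \leq C(\|\Delta \psi\| + \|\psi\|)$ on $H^2_\nu$. Two standard facts are used repeatedly.
\begin{enumerate}[label=$(\mathrm{F\arabic*})$, ref=$\mathrm{F\arabic*}$]
\item\label{F:simon} Let $X \Subset B \subset Y$ be Banach spaces. Suppose that a sequence $F^n$ is bounded in $L^1(0,T;X)$ and satisfies
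\begin{equation}\label{transl}
\int_0^{T-\tau} \| F^n(t+\tau) - F^n(t) \|_Y \, dt \leq C \tau \quad \text{for all } \tau \in (0,T).
\end{equation}
Then it is relatively compact in $L^1(0,T;B)$, see \cite[Theorem 5]{Simon}. Estimate \eqref{transl} holds if $\pd_t F^n$ is bounded in $L^1(0,T;Y)$. It also holds for step functions if the sums of the $Y$-norms of their jumps are bounded.
\item\label{F:prod} Let $1 < p < \infty$ and $F^n \rightharpoonup F$ in $L^p(Q)$. If $b^n$ is bounded in $L^\infty(Q)$ and $b^n \to b$ a.e., then $b^n F^n \rightharpoonup bF$ in $L^p(Q)$.
\end{enumerate}

\subsection{Assumptions and main result}
\begin{assump}\label{ass}
\
\begin{enumerate}[label=$(\mathrm{A\arabic*})$, ref=$\mathrm{A\arabic*}$]
\item $\Omega \subset \R^d$, $d \in \{2,3\}$, is a bounded smooth domain. The constants $\ov\rho_1$, $\ov\rho_2$ and $\kappa_\Gamma$ are positive.
\item\label{A:coeff} $\eta, m \in C^0([-1,1])$ are positive. The function $\kappa \in C^0([-1,1] \times [0,\infty))$ is bounded, and $\kappa \geq \kappa_0 > 0$.
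\item $W, \xi \in C^2([-1,1])$, with $W \geq 0$ and $0 \leq \xi \leq 1$.
\item\label{A:a} $a \in C^1([0,\infty))$ is non-decreasing, $a(0) = 0$ and $a'(0) > 0$. The functions $a(c)$ and $c\,a'(c)$ are bounded. We put $a_* = \sup a$.
\item\label{A:g} $g \in C^1([0,a_*])$, $g(0) = 0$, $g' > 0$, and
\[
\sigma_* := \sigma_0 - \int_0^{a_*} \frac{g(r)}{r} \, dr > 0.
\]
\item\label{A:l} $\ell \in C^1([0,\infty))$, $\ell(0) = 0$, the functions $\ell$ and $\ell'$ are bounded, and $\inf \ell' > -1$.
\item $\bu_0 \in \HH$, $\phi_0 \in \cK$ with $|\ov{\phi_0}| < 1$, and $c_0 \in L^1(\Omega)$ with $c_0 \geq 0$.
\end{enumerate}
\end{assump}

The double obstacle potential corresponds to $W(\phi) = \frac12 (1 - \phi^2)$. Assumption \eqref{A:a} holds for $a(c) = c/(1 + c/a_*)$. It also holds if $a(c) = c$ up to some concentration, followed by a monotone $C^1$ transition to a constant. As long as $\sigma_* > 0$, assumption \eqref{A:g} admits Henry's isotherm $g(r) = Kr$ and Langmuir's isotherm $g(r) = \Gamma_\infty Kr/(1 + Kr)$. The latter gives $\sigma = \sigma_0 - \Gamma_\infty \log (1 + Ka)$. If $a' \leq 1$, then \eqref{A:l} holds for $\ell = (H-1) a$, with any partition coefficient $H > 0$ for the dissolved monomers.

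We write $N_0$ for the total surfactant density of the initial data. Both $\|N_0\|_1$ and the initial energy are finite, by Lemma \ref{lem:structure} below.

\begin{defn}\label{defn:weak}
A quadruple $(\bu, \phi, \mu, c)$ is a weak solution to \eqref{model}--\eqref{bc} on $[0,T]$ if the following hold, with $N = \cN(c,\phi,\delta)$ and $\bj = -m(\phi) \nabla \mu$.
\begin{itemize}
\item Regularity: $|\phi| \leq 1$ and $c \geq 0$ a.e.~in $Q$, and
\begin{align*}
\bu & \in L^\infty(0,T;\HH) \cap L^2(0,T;\VV), \\
\phi & \in L^\infty(0,T;H^1(\Omega)) \cap L^2(0,T;H^2_\nu), \\
\mu, \ \sigma(c) \nabla \phi & \in L^2(0,T;H^1(\Omega)), \\
c, \ N & \in L^\infty(0,T;L^1(\Omega)) \cap L^{3/2}(Q) \cap L^{9/8}(0,T;W^{1,9/8}(\Omega)), \\
A \nabla c & \in L^{9/8}(Q).
\end{align*}
\item Equations and initial conditions: for all $\vartheta \in C^1_c([0,T))$, $\bv \in \mathcal V$ and $\zeta \in C^1(\ov\Omega)$,
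\begin{subequations}\label{weak}
\begin{align}
-(\rho \bu, \vartheta' \bv)_Q - \vartheta(0) (\rho(\phi_0) \bu_0, \bv) & = \big( (\rho \bu + \rho' \bj) \otimes \bu - 2 \eta \D \bu, \vartheta \nabla \bv \big)_Q \label{weak:u} \\
& \quad + \big( \sigma(c) \nabla \phi \otimes \nabla \phi, \vartheta \nabla \bv \big)_Q, \notag \\
-(\phi, \vartheta' \zeta)_Q - \vartheta(0) (\phi_0, \zeta) & = (\phi \bu + \bj, \vartheta \nabla \zeta)_Q, \label{weak:phi} \\
-(N, \vartheta' \zeta)_Q - \vartheta(0) (N_0, \zeta) & = (N \bu - A \nabla c, \vartheta \nabla \zeta)_Q. \label{weak:c}
\end{align}
\end{subequations}
Moreover, \eqref{model:mu} holds a.e.~in $Q$ with $\beta \in L^2(Q)$.
\item Energy inequality: for $s = 0$ and for a.e.~$s \in (0,T)$,\begin{equation}\label{energy}
E(t) + \int_s^t \cD \, d\tau \leq E(s) \quad \text{for a.e. } t \in (s,T),
\end{equation}
where $E(0)$ is the energy of the initial data.
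\end{itemize}
\end{defn}

We abbreviate
\[
\mathcal X(\phi,c) := \|\phi\|_{L^2(0,T;H^2)}^2 + \|N\|_{3/2,Q} + \|\nabla N\|_{9/8,Q} + \|A \nabla c\|_{9/8,Q}.
\]

\begin{thm}\label{thm:main}
Let Assumption \ref{ass} hold and let $T \in (0,\infty)$. Then \eqref{model}--\eqref{bc} has a weak solution on $[0,T]$. It satisfies
\begin{equation}\label{extra}
\mathcal X(\phi,c) \leq C_0 + C_1 (\nabla \mu, \nabla \phi)_Q, \qquad \|\mu\|_{L^2(0,T;H^1)} \leq C_0 \big( 1 + (\min m)^{-1/2} \big),
\end{equation}
with positive constants $C_0$ and $C_1$ that do not depend on $m$.
\end{thm}

In what follows, $C$ may depend on $T$ and on everything in Assumption \ref{ass} except $m$. We first collect the pointwise consequences of the assumptions.

\begin{lem}\label{lem:structure}
The functions $\cN$ and $\omega$ are $C^1$ up to $c = 0$, and $e$ is continuous. The functions $\Gamma$, $f$ and $\pd_\phi f$ are bounded, and $\sigma_* \leq \sigma \leq \sigma_0$. Moreover,
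\begin{gather}
C^{-1} c \leq \cN \leq C (1 + \delta) c, \qquad \delta \Gamma \leq \cN, \qquad C^{-1} A \leq \pd_c \cN \leq C A, \label{S1} \\
0 \leq q' \cN \leq C A, \qquad \delta |\sigma'|^2 \leq C A q', \label{S2} \\
\sigma_* \delta - C(1 + \cN) \leq e \leq C(1 + \delta + \cN), \label{S3} \\
e(c,\phi,\delta) \geq q(y) \, \cN(c,\phi,\delta) + \omega(y,\phi,\delta) \quad \text{for all } y > 0. \label{S4}
\end{gather}
The map $c \mapsto \cN(c,\phi,\delta)$ is a bijection of $[0,\infty)$, and its inverse is continuous in $(N,\phi,\delta)$.
\end{lem}

\begin{proof}
Both $a$ and $\Gamma$ are comparable to $\min(c,1)$, while $|\ell| \leq C a$ and $\Gamma'$ is comparable to $a'$. As $q' = a'/a$, it follows that $|\sigma'| + |\lambda'| \leq C a'$ and $0 \leq \pi' \leq C$. These three derivatives are continuous at $c = 0$. In particular, $\lambda$ is bounded.

In $\pd_c \cN = (1 + \xi \ell') + \delta \Gamma'$, the bracket lies between two positive constants. This gives \eqref{S1} and the last assertion. The inequalities \eqref{S2} follow from $q' \cN \leq C(1 + \delta a')$ and $A q' \geq C^{-1} \delta |a'|^2$.

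By \eqref{omega:c}, the right-hand side of \eqref{S4} has the derivative $q'(y) (\cN(c,\phi,\delta) - \cN(y,\phi,\delta))$ in $y$. It is therefore maximal at $y = c$, which proves \eqref{S4}. The choice $y = 1$ gives the lower bound in \eqref{S3}. The upper bound and the continuity of $e$ hold because $|q \cN| \leq C (1 + \delta) c (1 + |\log c|)$ for $c \leq 1$, while $q$ is bounded for $c \geq 1$.
\end{proof}

\subsection{Implicit time discretisation}
Choose an $L^2$-orthonormal sequence $(\bw_j)$ in $\mathcal V$ whose span is dense in $\mathcal V$ for the $C^1(\ov\Omega)$-norm. Let $V_n$ be the span of $\bw_1, \dots, \bw_n$, with $L^2$-projection $\PP_n$.

Let $Y_n$ be an increasing sequence of spaces, each spanned by finitely many of the first eigenfunctions of the Neumann Laplacian, with $\dim Y_n \geq n$. The $L^2$-projection $P_n$ onto $Y_n$ is a contraction in $H^1(\Omega)$. It converges strongly to the identity in $H^1(\Omega)$ and in $H^2_\nu$. Since $V_n$ is finite dimensional, we can choose $Y_n$ so large that
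\begin{equation}\label{Yn}
\big\| \nabla \big( \bv \cdot \bw - P_n (\bv \cdot \bw) \big) \big\| \leq \tfrac1n \|\bv\| \|\bw\| \quad \text{for all } \bv, \bw \in V_n.
\end{equation}

We define the compact convex sets
\[
\cK_n = \cK \cap Y_n, \qquad \cK_n^0 = \{ \psi \in \cK_n : \ov\psi = \ov{\phi_0} \}.
\]
Every $\psi \in \cK$ is the $H^1$-limit of functions $\psi^n \in \cK_n$ with the same mean. This is clear if $\psi$ is constant. Otherwise, let $e^{\tau \Delta}$ be the Neumann heat semigroup and put $\psi_\tau = (1 - \tau) e^{\tau \Delta} \psi + \tau \ov\psi$. Then $\psi_\tau \in H^2_\nu$ and $\|\psi_\tau\|_\infty < 1$, so $P_n \psi_\tau \in \cK_n$ for large $n$. As $\psi_\tau \to \psi$ in $H^1(\Omega)$, a diagonal sequence has the required properties.

As discrete initial data we take $\PP_n \bu_0$, an approximation $\phi_0^n \in \cK_n^0$ of $\phi_0$ of this kind, and $\min(\max(c_0, 1/n), n)$. By Lemma \ref{lem:structure} and dominated convergence, their surfactant densities $N_0^n$ converge to $N_0$ in $L^1(\Omega)$, and their energies converge to $E(0)$. Let $E_*$ bound both these energies and $\|N_0^n\|_1$. By \eqref{S3} there is $L_*$ such that
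\begin{equation}\label{coercive}
E \leq E_* \ \text{ and } \ \|N\|_1 \leq E_* \qquad \text{imply} \qquad \|\bu\| + \|\delta\|_1 < L_*.
\end{equation}

Let $h > 0$ and $\Lambda = \sup |\pd_\phi f|$. Given $(\bu_k, \phi_k, c_k)$, we seek
\[
(\bu, \phi, \mu, c) = (\bu_{k+1}, \phi_{k+1}, \mu_{k+1}, c_{k+1}) \in V_n \times \cK_n^0 \times Y_n \times H^1(\Omega), \qquad c \geq 0,
\]
such that, for all $\bv \in V_n$, $\zeta \in Y_n$, $\psi \in \cK_n$ and $\chi \in H^1(\Omega)$,
\begin{subequations}\label{disc}
\begin{align}
& \tfrac1h (\rho \bu - \rho_k \bu_k, \bv) - (\bM \otimes \bu, \nabla \bv) + (2 \eta \D \bu, \D \bv) - \tfrac12 \langle R, \bu \cdot \bv \rangle \notag \\
& \qquad = (\mu \nabla \phi - N q'(c) \nabla c, \bv), \label{disc:u} \\
& \tfrac1h (\phi - \phi_k, \zeta) - (\phi \bu, \nabla \zeta) + (m \nabla \mu, \nabla \zeta) = 0, \label{disc:phi} \\
& (\sigma(c) \nabla \phi, \nabla (\psi - \phi)) + (f + \Lambda (\phi - \phi_k) - \mu, \psi - \phi) \geq 0, \label{disc:mu} \\
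& \tfrac1h (N - N_k, \chi) - (N \bu, \nabla \chi) + (A \nabla c, \nabla \chi) = 0. \label{disc:c}
\end{align}
\end{subequations}
Quantities with the index $k$ are evaluated at the old state, and all others at the new state. The mass flux and the residual of the mass balance are
\[
\bM = \rho \bu - \rho' m \nabla \mu, \qquad \langle R, \chi \rangle = \tfrac1h (\rho - \rho_k, \chi) - (\bM, \nabla \chi).
\]
By \eqref{disc:phi}, $R$ vanishes on $Y_n$. Since $\rho - \rho_k \in Y_n$, we have $\langle R, \chi \rangle = -(\bM, \nabla(\chi - P_n \chi))$. Hence \eqref{Yn} gives
\begin{equation}\label{Rsmall}
|\langle R, \bu \cdot \bv \rangle| \leq \tfrac1n \|\bM\| \|\bu\| \|\bv\| \quad \text{for all } \bv \in V_n.
\end{equation}

\begin{lem}\label{lem:disc}
For each $n$ there is $h_n > 0$ with the following property. Let $h \leq h_n$, and let $(\bu_k, \phi_k, c_k) \in V_n \times \cK_n^0 \times L^2(\Omega)$ satisfy $\operatorname{ess\,inf} c_k > 0$, $E_k \leq E_*$ and $\|N_k\|_1 \leq E_*$. Then \eqref{disc} has a solution with
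\begin{equation}\label{disc:energy}
\operatorname{ess\,inf} c > 0, \qquad \|N\|_1 = \|N_k\|_1, \qquad E_{k+1} + h \cD_{k+1} \leq E_k.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: A fixed point.} Let $B = \{ \bv \in V_n : \|\bv\| \leq L_* \}$. On $B \times \cK_n^0$, the functions $\bu$, $\nabla \phi$, $\delta$ and $\nabla \delta$ are bounded uniformly by a constant $C_n$. For $(\bu, \phi) \in B \times \cK_n^0$ and $0 \leq y \in L^2(\Omega)$, put
\[
r = \cN(y,\phi,\delta)/y, \qquad A_y = A(y,\phi,\delta),
\]
where $r$ is extended continuously to $y = 0$. Both functions lie between $C^{-1}$ and $C_n$. Consider the bilinear form
\[
\mathfrak b(z,\chi) = (rz, \chi) + h (A_y \nabla z - r z \bu, \nabla \chi) \quad \text{on } H^1(\Omega).
\]
We choose $h_n$ so that $h_n \|r\|_\infty \|\bu\|_\infty^2 \leq \kappa_0$ for all such $(\bu,\phi,y)$. Young's inequality then gives
\[
\mathfrak b(z,z) \geq \frac12 \int_\Omega r z^2 + h A_y |\nabla z|^2 \, dx.
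\]
Hence there is a unique $z$ with $\mathfrak b(z,\chi) = (N_k, \chi)$ for all $\chi$, and $\|z\|_{H^1} \leq L$ with $L$ independent of $(\bu,\phi,y)$. Testing with $\min(z,0)$ shows that $z \geq 0$. By coercivity and dominated convergence, $z \in H^1(\Omega)$ depends continuously on $(\bu, \phi, y) \in B \times \cK_n^0 \times L^2(\Omega)$.

Since $\phi - \phi_k$ has mean zero, \eqref{disc:phi} determines a unique $\mu_\circ \in Y_n$ with mean zero. Let $\mathcal P_1 \in V_n$ represent the left-hand side minus the right-hand side of \eqref{disc:u}, evaluated with $c = z$ and $\mu = \mu_\circ$. Define $\mathcal P_2 \in Y_n$ by
\[
(\mathcal P_2, \zeta) = (\sigma(z) \nabla \phi, \nabla \zeta) + (f(z,\phi) + \Lambda (\phi - \phi_k) - \mu_\circ, \zeta).
\]
Both depend continuously on $(\bu, \phi, y)$; for $\mathcal P_1$ we use that $q' \cN = -\pd_c \omega$ is continuous and bounded by $C_n$. Let $\Pi$ be the $L^2$-projection onto the convex set $B \times \cK_n^0$. The map
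\[
(\bu, \phi, y) \mapsto \big( \Pi(\bu - \mathcal P_1, \phi - \mathcal P_2), z \big)
\]
sends $B \times \cK_n^0 \times \{ y \geq 0 : \|y\|_{H^1} \leq L \}$ into itself. This set is convex and compact for the $L^2$-topology, so Schauder's theorem provides a fixed point $(\bu, \phi, c)$. It satisfies \eqref{disc:c}, and
\begin{equation}\label{HS}
(\mathcal P_1, \bv - \bu) \geq 0 \ \text{ for } \bv \in B, \qquad (\mathcal P_2, \psi - \phi) \geq 0 \ \text{ for } \psi \in \cK_n^0.
\end{equation}
The constant function $\ov{\phi_0}$ lies in the interior of $\cK_n$ relative to $Y_n$. By the Lagrange multiplier rule for the constraint on the mean, \eqref{disc:mu} therefore holds with $\mu = \mu_\circ + \mathrm{const}$. The constant affects neither \eqref{disc:u} nor \eqref{disc:phi}. The choice $\chi = 1$ gives $\|N\|_1 = \|N_k\|_1$.

\emph{Step 2: Positivity.} By the chain rule, $N \in H^1(\Omega)$ and
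\begin{equation}\label{gradN}
\nabla N = \pd_c \cN \, \nabla c + \bm Y, \qquad \bm Y := \xi'(\phi) \ell(c) \nabla \phi + \Gamma(c) \nabla \delta.
\end{equation}
Let $w = (\eps - c)_+$. On $\{c < \eps\}$ we have $N \leq C_n \eps$ and $|\nabla N| \leq C_n (|\nabla w| + \eps)$. Testing \eqref{disc:c} with $-w$ and using $w \leq \eps$, we find
\[
(N_k - N, w) + h \kappa_0 \|\nabla w\|^2 \leq h (\bu \cdot \nabla N, w) \leq h \kappa_0 \|\nabla w\|^2 + C_n \eps \|w\|_1.
\]
Thus $(\operatorname{ess\,inf} N_k - C_n \eps) \|w\|_1 \leq 0$, so $c \geq \eps$ for small $\eps$. In particular, $q(c) \in H^1(\Omega)$.

\emph{Step 3: The energy inequality.} We apply \eqref{S4} to the old state with $y = c$, and then Taylor's formula. This gives
\begin{align*}
e - e_k & \leq q(c) (N - N_k) + \omega(c,\phi,\delta) - \omega(c,\phi_k,\delta_k) \\
& \leq q(c) (N - N_k) + \sigma(c) \nabla \phi \cdot \nabla (\phi - \phi_k) + (f + \Lambda (\phi - \phi_k)) (\phi - \phi_k).
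\end{align*}
We integrate and use \eqref{disc:mu} with $\psi = \phi_k$, \eqref{disc:phi} with $\zeta = \mu$, and \eqref{disc:c} with $\chi = q(c)$. The result is
\[
\int_\Omega e - e_k \, dx + h \int_\Omega m |\nabla \mu|^2 + A q' |\nabla c|^2 \, dx \leq - h (\mu \nabla \phi - N q' \nabla c, \bu).
\]
The choice $\bv = \bm 0$ in \eqref{HS} gives $(\mathcal P_1, \bu) \leq 0$. As in \eqref{kinetic}, the terms containing $\bM$ cancel by the definition of $R$, and we obtain
\[
\frac12 \int_\Omega \rho |\bu|^2 - \rho_k |\bu_k|^2 + \rho_k |\bu - \bu_k|^2 \, dx + h \int_\Omega 2 \eta |\D \bu|^2 \, dx \leq h (\mu \nabla \phi - N q' \nabla c, \bu).
\]
Adding the two inequalities proves \eqref{disc:energy}. By \eqref{coercive}, $\bu$ lies in the interior of $B$. Hence \eqref{HS} implies $\mathcal P_1 = \bm 0$, which is \eqref{disc:u}.
\end{proof}

\subsection{Uniform estimates and compactness}
For each $n$ we fix $h \leq \min(h_n, 1/n)$ with $T/h \in \mathbb N$, and apply Lemma \ref{lem:disc} inductively. A superscript $n$ denotes the step function whose value on $(kh, (k+1)h]$ is that of the state with index $k+1$.

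\begin{lem}\label{lem:est}
The discrete solutions satisfy
\begin{align}
\sup_{t} \big( \|\bu^n\| + \|\phi^n\|_{H^1} + \|N^n\|_1 \big) + \int_0^T \cD^n \, dt & \leq C, \label{est:1} \\
\|\mu^n\|_{L^2(0,T;H^1)} & \leq C_0 \big( 1 + (\min m)^{-1/2} \big), \label{est:2} \\
\mathcal X(\phi^n, c^n) & \leq C_0 + C_1 (\nabla \mu^n, \nabla \phi^n)_Q, \label{est:3}
\end{align}
with constants independent of $n$ and $m$.
\end{lem}

\begin{proof}
Estimate \eqref{est:1} follows from \eqref{disc:energy}, \eqref{coercive} and \eqref{S3}. For the other two we work at one time step, and note that $F := f + \Lambda (\phi - \phi_k)$ satisfies $|F| \leq C$.

\emph{The chemical potential.} The choices $\psi = \pm 1$ in \eqref{disc:mu} give $(\mu, \pm 1 - \phi) \leq C$. Hence
\[
\ov\mu \, |\Omega| (\pm 1 - \ov{\phi_0}) \leq C + 2 \|\mu - \ov\mu\|_1.
\]
Since $|\ov{\phi_0}| < 1$, Poincar\'e's inequality yields $\|\mu\|_{H^1} \leq C(1 + \|\nabla \mu\|)$. Together with \eqref{est:1}, this proves \eqref{est:2}.

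\emph{Second derivatives of $\phi$.} The Neumann heat semigroup maps $\cK_n$ into itself. We take $\psi = e^{\tau \Delta} \phi$ in \eqref{disc:mu}, divide by $\tau$ and let $\tau \to 0$. This gives
\[
(\sigma(c) \nabla \phi, \nabla \Delta \phi) + (F - \mu, \Delta \phi) \geq 0.
\]
After integrating by parts, we have
\[
\int_\Omega \sigma(c) |\Delta \phi|^2 \, dx \leq (\nabla \mu, \nabla \phi) + (F - \nabla \sigma(c) \cdot \nabla \phi, \Delta \phi).
\]
By \eqref{S2},
\begin{equation}\label{marangoni}
|\nabla \sigma(c)|^2 |\nabla \phi|^2 \leq 2 \delta |\sigma'(c)|^2 |\nabla c|^2 \leq C A q'(c) |\nabla c|^2.
\end{equation}
We apply Young's inequality, sum over the time steps and use \eqref{est:1} to obtain
\begin{equation}\label{H2}
\|\phi^n\|_{L^2(0,T;H^2)}^2 \leq C + C' (\nabla \mu^n, \nabla \phi^n)_Q, \qquad C' > 0.
\end{equation}

\emph{The surfactant density.} Let $H(N) = N - \frac65 (1 + N)^{5/6}$. Then $H'$ is bounded and $H''(N) = \frac16 (1+N)^{-7/6} > 0$. We test \eqref{disc:c} with $H'(N)$. The convective term vanishes, because $N H''(N) \nabla N$ is a gradient. By convexity,
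\[
\int_\Omega H(N) - H(N_k) \, dx + h \int_\Omega H''(N) A \nabla c \cdot \nabla N \, dx \leq 0.
\]
Since $A$ and $\pd_c \cN$ are comparable, \eqref{gradN} and Young's inequality give
\[
A \nabla c \cdot \nabla N \geq C^{-1} \big( |A \nabla c|^2 + |\nabla N|^2 \big) - C |\bm Y|^2.
\]
From $\nabla \delta = \nabla^2 \phi \nabla \phi + W'(\phi) \nabla \phi$ and $|\nabla \phi|^2 \leq 2 \delta$ we get $|\nabla \delta|^2 \leq C \delta (1 + |\nabla^2 \phi|^2)$. As $\ell$ and $\Gamma$ are bounded and $\delta \Gamma \leq N$, it follows that
\[
|\bm Y|^2 \leq C |\nabla \phi|^2 + C N (1 + |\nabla^2 \phi|^2).
\]
The factor $N$ is absorbed by $H''(N)$. We sum over the time steps and use $|H(N)| \leq C(1+N)$ to find
\begin{equation}\label{renorm}
\mathcal G := \int_Q \frac{|A^n \nabla c^n|^2 + |\nabla N^n|^2}{(1 + N^n)^{7/6}} \, dx \, dt \leq C \big( 1 + \|\phi^n\|_{L^2(0,T;H^2)}^2 \big).
\end{equation}

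The function $w = (1 + N^n)^{5/12}$ is bounded in $L^\infty(0,T;L^{12/5}(\Omega))$, and $\|\nabla w\|_{2,Q}^2 \leq \mathcal G$. By the H\"older and Sobolev inequalities,
\[
\int_Q (1 + N^n)^{3/2} \, dx \, dt = \int_Q w^{18/5} \, dx \, dt \leq \int_0^T \|w\|_6^2 \|w\|_{12/5}^{8/5} \, dt \leq C (1 + \mathcal G).
\]
Since $\frac89 = \frac12 + \frac{7}{18}$, H\"older's inequality also gives
\[
\|\nabla N^n\|_{9/8,Q} + \|A^n \nabla c^n\|_{9/8,Q} \leq 2 \, \mathcal G^{1/2} \Big( \int_Q (1 + N^n)^{3/2} \, dx \, dt \Big)^{7/18} \leq C (1 + \mathcal G).
\]
Combining these bounds with \eqref{renorm} and \eqref{H2} proves \eqref{est:3}.
\end{proof}

The next lemma does not refer to the discrete equations, and we use it again in Section \ref{sec:deg}.

\begin{lem}\label{lem:compact}
Let $(\bu^n, \phi^n, c^n)$ be a sequence with the regularity stated for $(\bu,\phi,c)$ in Definition \ref{defn:weak}. Suppose that
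\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item $\bu^n$ is bounded in $L^\infty(0,T;\HH) \cap L^2(0,T;\VV)$, $\phi^n$ in $L^\infty(0,T;H^1(\Omega))$, and $N^n$ in $L^\infty(0,T;L^1(\Omega))$;
\item $\mathcal X(\phi^n, c^n)$ and $\|A^n q'(c^n) |\nabla c^n|^2\|_{1,Q}$ are bounded;
\item $\phi^n$ and $N^n$ satisfy \eqref{transl} with $Y = C^1(\ov\Omega)^*$, and for each $j$ the functions $(\rho^n \bu^n, \bw_j)$, $n \geq j$, satisfy \eqref{transl} with $Y = \R$.
\end{enumerate}
Then there is $(\bu,\phi,c)$ with the same regularity such that, with $N = \cN(c,\phi,\delta)$ and along a subsequence,
\begin{align*}
\bu^n & \to \bu && \text{strongly in } L^2(Q) \text{ and weakly in } L^2(0,T;\VV), \\
\phi^n & \to \phi && \text{strongly in } L^2(0,T;H^1(\Omega)) \text{ and a.e.}, \\
(c^n, N^n, N^n \bu^n) & \to (c, N, N \bu) && \text{strongly in } L^1(Q) \text{ and a.e.}, \\
A^n \nabla c^n & \to A \nabla c && \text{weakly in } L^{9/8}(Q), \\
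N^n q'(c^n) \nabla c^n & \to N q'(c) \nabla c && \text{weakly in } L^{9/8}(Q), \\
\sigma(c^n) \nabla \phi^n & \to \sigma(c) \nabla \phi && \text{strongly in } L^2(Q) \text{ and weakly in } L^2(0,T;H^1(\Omega)).
\end{align*}
Moreover, $E^n(t) \to E(t)$ for a.e.~$t$. The quantity $\mathcal X$ and the integrals $\int_s^t \int_\Omega A q'(c) |\nabla c|^2$ are lower semicontinuous along this subsequence.
\end{lem}

\begin{proof}
By \eqref{F:simon}, a subsequence of $\phi^n$ converges in $L^1(0,T;H^1(\Omega))$, and hence in $L^2(0,T;H^1(\Omega))$ by (i). Likewise, $N^n$ converges in $L^1(Q)$. We may assume that $\phi^n$, $\nabla \phi^n$ and $N^n$ converge a.e. By the last assertion of Lemma \ref{lem:structure}, $c^n$ then converges a.e.~to a function $c$ with $N = \cN(c,\phi,\delta)$. Since $c^n \leq C N^n$, it also converges in $L^1(Q)$.

Let $\bu$ be the weak limit of $\bu^n$. By (i) and (iii), $\PP_j (\rho^n \bu^n) \to \PP_j (\rho \bu)$ in $L^2(Q)$ for each $j$. The compact embedding $\VV \Subset \HH$ gives $\|\bv - \PP_j \bv\| \leq \eps_j \|\bv\|_{H^1}$ on $\VV$, with $\eps_j \to 0$. Therefore
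\[
\limsup_{n \to \infty} \big| (\rho^n \bu^n, \bu^n)_Q - (\rho \bu, \bu)_Q \big| \leq C \eps_j \quad \text{for every } j.
\]
Thus $\sqrt{\rho^n} \bu^n \to \sqrt{\rho} \, \bu$ strongly in $L^2(Q)$, and so $\bu^n \to \bu$ strongly in $L^2(Q)$. Next, $\bu^n$ is bounded in $L^{10/3}(Q)$ and $N^n$ in $L^{3/2}(Q)$. As $\frac{3}{10} + \frac23 < 1$, we obtain $N^n \bu^n \to N \bu$ in $L^1(Q)$.

Let $\bm F$ be the weak limit of $A^n \nabla c^n$ in $L^{9/8}(Q)$. Applying \eqref{F:prod} with $b^n = 1/A^n$ shows that $\nabla c^n \rightharpoonup \bm F/A$, so $\bm F = A \nabla c$. The choice $b^n = N^n q'(c^n)/A^n$ is admissible by \eqref{S2}, and gives the convergence of $N^n q'(c^n) \nabla c^n$. The sequence $\sigma(c^n) \nabla \phi^n$ converges in $L^2(Q)$. It is bounded in $L^2(0,T;H^1(\Omega))$ by the product rule, \eqref{marangoni} and (ii).

By \eqref{S3} and Vitali's theorem, $e^n \to e$ in $L^1(Q)$. Hence $E^n \to E$ in $L^1(0,T)$, and a.e.~along a subsequence. The lower semicontinuity of $\mathcal X$ is that of the norms. Finally, for $L > 0$ put $b^n = \min(A^n q'(c^n), L)^{1/2}$, with $q'(0) = \infty$. Then $b^n \nabla c^n$ is bounded in $L^2(Q)$, and by \eqref{F:prod} it converges weakly to $\min(A q'(c), L)^{1/2} \nabla c$. We use the lower semicontinuity of the $L^2$-norm and let $L \to \infty$.
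\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:est} and Korn's inequality, the discrete solutions satisfy (i) and (ii) of Lemma \ref{lem:compact}, and $\bM^n$ is bounded in $L^2(Q)$. Here the bounds may depend on $m$. From \eqref{disc}, \eqref{Rsmall}, \eqref{S2} and the contractivity of $P_n$ we obtain, for $n \geq j$,
\begin{align*}
\|\phi - \phi_k\|_{(H^1)^*} & \leq h \big( \|\bu\| + \|m \nabla \mu\| \big), \\
\|N - N_k\|_{(C^1)^*} & \leq h \big( \|N \bu\|_1 + \|A \nabla c\|_1 \big), \\
|(\rho \bu - \rho_k \bu_k, \bw_j)| & \leq C_j h \big( \|\bM\| + \|\D \bu\| + \|\mu\| + \|A \nabla c\|_1 \big).
\end{align*}
The sums over $k$ of the right-hand sides are bounded, so (iii) holds as well. We pass to the subsequence given by Lemma \ref{lem:compact}. We may also assume that $\mu^n \rightharpoonup \mu$ in $L^2(0,T;H^1(\Omega))$. Since $(\nabla \mu^n, \nabla \phi^n)_Q \to (\nabla \mu, \nabla \phi)_Q$, the estimates \eqref{extra} follow from \eqref{est:2} and \eqref{est:3}.

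\emph{The obstacle problem.} By interpolation between $H^1$ and $(H^1)^*$, the step function with values $\phi_{k+1} - \phi_k$ tends to zero in $L^2(Q)$. Given $\psi \in \cK$, we insert approximations $\psi^n \in \cK_n$ in \eqref{disc:mu}, integrate against a non-negative function of time and pass to the limit. Since $\cK$ is separable, we find that for a.e.~$t$,
\begin{equation}\label{VI}
(\sigma(c) \nabla \phi, \nabla (\psi - \phi)) + (f(c,\phi) - \mu, \psi - \phi) \geq 0 \quad \text{for all } \psi \in \cK.
\end{equation}
The fields $\sigma(c^n) \nabla \phi^n$ have zero normal trace, and so does their weak limit in $L^2(0,T;H^1(\Omega))$. Hence
\[
\beta := \mu + \div (\sigma(c) \nabla \phi) - f(c,\phi) \in L^2(Q)
\]
satisfies $(\beta, \psi - \phi) \leq 0$ for all $\psi \in \cK$. By density this holds for all measurable $\psi$ with $|\psi| \leq 1$. The choice $\psi = \operatorname{sign} \beta$ gives $|\beta| = \beta \phi$ a.e., that is, $\beta \in \pd I(\phi)$. This is \eqref{model:mu}.

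Since $\nabla \phi = \bm 0$ a.e.~on $\{|\phi| = 1\}$, we have $\beta \nabla \phi = \bm 0$. For a.e.~$t$, the functions $c$, $\phi$ and $\nabla \phi$ are absolutely continuous on almost every line parallel to an axis. Along these lines,
\[
\nabla \omega = - N q'(c) \nabla c + f \nabla \phi + \sigma(c) \nabla^2 \phi \nabla \phi,
\]
and the right-hand side is integrable. Thus $\omega \in W^{1,1}(\Omega)$. The tensor $\sigma(c) \nabla \phi \otimes \nabla \phi$ is a product of two $H^1$-fields. It follows that \eqref{force} holds in $L^1(\Omega)$ for a.e.~$t$.

\emph{The evolution equations.} Let $\vartheta \in C^1_c([0,T))$. For any sequence of values $F_k$ with step function $F^n$,
\[
\sum_k (F_{k+1} - F_k) \vartheta(kh) = - F_0 \vartheta(0) - \int_0^T F^n \vartheta' \, dt.
\]
We multiply \eqref{disc:u}, \eqref{disc:phi} and \eqref{disc:c} by $h \vartheta(kh)$ and sum over $k$. Here we use fixed test functions $\bv \in \bigcup_j V_j$, $\zeta \in \bigcup_j Y_j$ and $\chi \in C^1(\ov\Omega)$.

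The term containing $R$ is $O(1/n)$ by \eqref{Rsmall}. By \eqref{F:prod}, $m(\phi^n) \nabla \mu^n$, $\bM^n$ and $\eta(\phi^n) \D \bu^n$ converge weakly in $L^2(Q)$ to the corresponding expressions in the limit. In $\bM^n \otimes \bu^n$ and $\mu^n \nabla \phi^n$, the second factor converges strongly in $L^2(Q)$. All remaining terms are covered by Lemma \ref{lem:compact}. Using \eqref{force} and the density of the test functions, we arrive at \eqref{weak}.

\emph{The energy inequality.} By \eqref{disc:energy}, $E^n(t) + \int_{s+h}^t \cD^n \, d\tau \leq E^n(s)$ for $0 < s < t - h$. Also, $E^n(t) + \int_0^t \cD^n \, d\tau$ is bounded by the discrete initial energy. By \eqref{F:prod}, $\sqrt{\eta(\phi^n)} \D \bu^n$ and $\sqrt{m(\phi^n)} \nabla \mu^n$ converge weakly in $L^2(Q)$. Lemma \ref{lem:compact} and lower semicontinuity now give \eqref{energy}. \qed

\section{Degenerate mobility}\label{sec:deg}
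A mobility that vanishes in the pure phases, such as $m(\phi) = 1 - \phi^2$, confines the diffusion of $\phi$ to the interfacial layer. In this section we replace the condition on $m$ in \eqref{A:coeff} by
\begin{equation}\label{A:deg}
m \in C^1([-1,1]), \qquad m > 0 \ \text{ in } (-1,1), \qquad m(\pm 1) = 0, \qquad \Phi(\phi_0) \in L^1(\Omega).
\end{equation}
Here $\Phi'' = 1/m$ and $\Phi(0) = \Phi'(0) = 0$, and $\Phi(\pm 1) \in (0,\infty]$ are the limiting values. For $m(\phi) = 1 - \phi^2$ the function $\Phi$ is bounded, so the last condition always holds. The energy no longer controls $\nabla \mu$. Following Elliott and Garcke \cite{EG} and \cite{ADG2}, we therefore formulate the problem in terms of the flux.

\begin{defn}\label{defn:deg}
A quadruple $(\bu, \phi, \hat{\bj}, c)$ is a weak solution with degenerate mobility on $[0,T]$ if the following hold.
\begin{itemize}
\item Regularity: $(\bu,\phi,c)$ has the regularity in Definition \ref{defn:weak}, and $\hat{\bj} \in L^2(Q;\R^d)$.
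\item Equations and initial conditions: \eqref{weak} holds with $\bj = \sqrt{m(\phi)} \, \hat{\bj}$. Moreover,
\begin{equation}\label{flux}
(\bj, \bm g)_Q = \big( - \div (\sigma(c) \nabla \phi) + f(c,\phi), \ \div (m(\phi) \bm g) \big)_Q
\end{equation}
for all $\bm g \in C^1(\ov Q;\R^d)$ with $\bm g \cdot \bm\nu = 0$ on $\pd \Omega$.
\item Energy inequality: \eqref{energy} holds with $m |\nabla \mu|^2$ replaced by $|\hat{\bj}|^2$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:deg}
Let Assumption \ref{ass} hold, with \eqref{A:deg} in place of the positivity of $m$. Then for every $T \in (0,\infty)$ there is a weak solution in the sense of Definition \ref{defn:deg}.
\end{thm}

\subsection{Approximation and uniform estimates}
Let $\eps = 1/n$ and $m_\eps = m + \eps$. Let $(\bu_\eps, \phi_\eps, \mu_\eps, c_\eps)$ be the solution from Theorem \ref{thm:main} with mobility $m_\eps$. By \eqref{weak:c}, $\|N_\eps(t)\|_1 = \|N_0\|_1$ for a.e.~$t$. Hence \eqref{energy} and \eqref{S3} give (i) and the second bound in (ii) of Lemma \ref{lem:compact}. They also show that
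\[
\hat{\bj}_\eps := - \sqrt{m_\eps(\phi_\eps)} \nabla \mu_\eps \quad \text{is bounded in } L^2(Q).
\]

Define $\Phi_\eps \in C^2([-1,1])$ like $\Phi$, with $m_\eps$ in place of $m$. Then $0 \leq \Phi_\eps \leq \Phi$. By \eqref{weak:phi}, $\pd_t \phi_\eps \in L^2(0,T;H^1(\Omega)^*)$ and $\phi_\eps(0) = \phi_0$. We may therefore test with $\Phi_\eps'(\phi_\eps) \in L^2(0,T;H^1(\Omega))$. The convective term vanishes, and we obtain the entropy estimate of \cite{EG}:
\[
(\nabla \mu_\eps, \nabla \phi_\eps)_Q = \int_\Omega \Phi_\eps(\phi_0) - \Phi_\eps(\phi_\eps(T)) \, dx \leq \int_\Omega \Phi(\phi_0) \, dx.
\]
The constants in \eqref{extra} do not depend on the mobility. Consequently,
\begin{equation}\label{deg:est}
\mathcal X(\phi_\eps, c_\eps) \leq C, \qquad \|\mu_\eps\|_{2,Q} \leq C \eps^{-1/2}.
\end{equation}
This completes (ii). By \eqref{weak}, the time derivatives of $\phi_\eps$ and $N_\eps$ are bounded in $L^1(0,T;C^1(\ov\Omega)^*)$, and that of $(\rho(\phi_\eps) \bu_\eps, \bw_j)$ is bounded in $L^1(0,T)$. Hence (iii) holds too.

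\subsection{Passing to the limit}
We take the subsequence from Lemma \ref{lem:compact}, and assume in addition that $\hat{\bj}_\eps \rightharpoonup \hat{\bj}$ in $L^2(Q)$. By \eqref{F:prod},
\[
\bj_\eps := - m_\eps(\phi_\eps) \nabla \mu_\eps \rightharpoonup \sqrt{m(\phi)} \, \hat{\bj} = \bj \quad \text{in } L^2(Q).
\]
The capillary stress converges in $L^1(Q)$, as a product of two sequences that converge strongly in $L^2(Q)$. The other terms in \eqref{weak} and \eqref{energy} are treated as in the proof of Theorem \ref{thm:main}.

It remains to prove \eqref{flux}. We write $\mu_\eps = \tilde\mu_\eps + \beta_\eps$, where
\[
\tilde\mu_\eps = - \div (\sigma(c_\eps) \nabla \phi_\eps) + f(c_\eps, \phi_\eps).
\]
By Lemma \ref{lem:compact}, $\tilde\mu_\eps$ converges weakly in $L^2(Q)$ to $-\div (\sigma(c) \nabla \phi) + f(c,\phi)$. Then \eqref{deg:est} gives $\|\beta_\eps\|_{2,Q} \leq C \eps^{-1/2}$. Almost everywhere on the set where $\beta_\eps \neq 0$ we have $|\phi_\eps| = 1$, and hence $m(\phi_\eps) = 0$ and $\nabla \phi_\eps = \bm 0$. Integration by parts therefore yields
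\[
(\bj_\eps, \bm g)_Q = \big( \tilde\mu_\eps, \div (m_\eps(\phi_\eps) \bm g) \big)_Q + \eps (\beta_\eps, \div \bm g)_Q.
\]
The last term is $O(\eps^{1/2})$. Since $m \in C^1$ and $\nabla \phi_\eps \to \nabla \phi$ in $L^2(Q)$, we have $\div (m_\eps(\phi_\eps) \bm g) \to \div (m(\phi) \bm g)$ strongly in $L^2(Q)$. This gives \eqref{flux} and proves Theorem \ref{thm:deg}. \qed

\end{document}
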